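# Gluing and additivity for factorization algebras without local constancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginot, Tradler and Zeinalian identify algebras over the little discs in $M\times\mathbb R^d$ with locally constant factorization algebras on $M$ valued in $E_d$-algebras. Their theorem rests on two principles, gluing and additivity. We determine what becomes of both for arbitrary factorization algebras. Gluing holds for compactly generated coefficients, such as chain complexes, and fails for general presentable coefficients. This answers a question of Karlsson, Scheimbauer and Walde. Additivity fails already for chain complexes on $\mathbb R\times\mathbb R$. The additivity functor is nevertheless fully faithful, and we identify its image. The main tool is that the Weiss topos is hypercomplete.

## 1. Introduction

### 1.1 Setting

The letters $X,Y,Z$ denote locally compact, second countable Hausdorff spaces whose compact subsets have finite covering dimension. Manifolds and closed subsets of $\mathbb R^n$ are examples. Let $\mathcal C$ be a presentable symmetric monoidal ∞-category whose tensor product preserves colimits in each variable.

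A *Weiss sieve* on an open set $U$ is a downward closed family $\mathcal S$ of open subsets of $U$ such that every finite subset of $U$ lies in a member. A functor $F$ on $\mathrm{Open}(X)$ is a *Weiss cosheaf* if $\operatorname{colim}_{\mathcal S}F\simeq F(U)$ for all such sieves.

The operad $\mathcal O_X$ has the open sets as colours. It has one operation $(U_i)\to V$ if the $U_i$ are pairwise disjoint subsets of $V$, and none otherwise. Objects of $\mathcal O_X^\otimes$ are finite families of open sets. Morphisms are partially defined maps of index sets whose fibres are operations.

As in [CG, KSW], a *factorization algebra* is an $\mathcal O_X$-algebra $F$ in $\mathcal C$ which is a Weiss cosheaf and is *multiplicative*: $\bigotimes F(U_i)\simeq F(\bigsqcup U_i)$ for finite disjoint families, including the empty family. These form an ∞-category $\mathrm{Fact}(X)$.

Let $\mathrm{Fact}(X,Y)\subset \mathrm{Alg}_{\mathcal O_X}(\mathrm{Alg}_{\mathcal O_Y}(\mathcal C))$ consist of those $F$ for which all $F(U,-)$ and all $F(-,V)$ are factorization algebras. These are the factorization algebras on $X$ with values in factorization algebras on $Y$, with descent tested in $\mathcal C$. Section 8 treats descent tested in $\mathrm{Fact}(Y)$. The *additivity functor* is
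$$\pi:\mathrm{Fact}(X\times Y)\to\mathrm{Fact}(X,Y),\qquad (\pi A)(U,V)=A(U\times V).$$
Call $F$ *jointly Weiss* if $U\sqcup V\mapsto F(U,V)$ is a Weiss cosheaf on $X\sqcup Y$.

Suppose $Y$ is partitioned into strata. A *chart* is an open set $B\cong\mathbb R^k\times C(L)$, where $C(L)$ is the open cone on a compact partitioned space $L=\bigcup L_p$, possibly empty. The traces of the strata on $B$ are required to be the *core* $\mathbb R^k\times\{*\}$ and the sets $\mathbb R^k\times(0,\infty)\times L_p$. We call $Y$ *locally conical* if every point lies in the core of a chart. No smooth structure is assumed. Products of charts are charts, since $C(L)\times C(L')\cong C(L*L')$.

A *multichart* is a finite disjoint union of charts. A *centre set* of it consists of one point from each core. A functor is *constructible* if it inverts inclusions of multicharts having a common centre set. On an unstratified manifold this means locally constant. A superscript $c$ denotes constructible objects, in each variable when there are two. Let $\mathrm{Disk}(Y)\subset\mathcal O_Y$ be the full suboperad of charts.

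### 1.2 Previous results

Theorem 6 of [GTZ], building on Lurie's work [HA, Chapter 5], is the equivalence
$$\mathrm{Alg}^c_{\mathrm{Disk}(M\times\mathbb R^d)}\simeq \mathrm{Fact}^c(M;E_d\text{-algebras})$$
for a manifold $M$ and chain complexes. Its proof assumes that factorization algebras glue. The strongest later results I know are these.

* **Gluing.** Matsuoka [M] proved the locally constant case. Karlsson, Scheimbauer and Walde [KSW] proved the constructible case, and the comparison with disc algebras, on conically smooth spaces with "enough good disks". They leave the general case open, even for a disjoint union of two spaces [KSW, Question 4.1].
* **Constructible additivity.** Ginot [G] treated locally constant algebras on manifolds and conjectured the stratified case. Carmona and Švraka [CŠ] proved it for manifolds with corners. They announce an extension to conically smooth spaces by Švraka; see also the account of her thesis in [SSS]. I have not seen that thesis, and claim no novelty for additivity in the conically smooth case.
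* **General additivity.** Additivity without constructibility, for algebras satisfying Weiss hyperdescent, is asserted in [B, AB]. I follow the account of that statement in [CŠ]. Theorems A and E below show that it fails if descent is imposed one variable at a time.

### 1.3 New results

**Theorem A.** The ∞-topos of Weiss sheaves on $X$ is hypercomplete. More precisely, equivalences are detected on stalks at finite subsets of $X$. Thus Weiss descent implies Weiss hyperdescent.

**Theorem B (gluing).** Let $\mathcal C$ be compactly generated. Then factorization algebras are closed under pointwise tensor product, and $U\mapsto\mathrm{Fact}(U)$ is a sheaf of symmetric monoidal ∞-categories on $X$.

**Theorem C (additivity).** Let $\mathcal C$ be compactly generated. Then $\pi$ is fully faithful, and its essential image consists of the jointly Weiss objects. If $Y$ is locally conical, the image contains every $F$ for which all $F(U,-)$ are constructible.

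In particular, *arbitrary* factorization algebras on $X$ valued in $E_d$-algebras are equivalent to factorization algebras on $X\times\mathbb R^d$ that are locally constant along $\mathbb R^d$.

**Theorem D.** Let $\mathcal C$ be arbitrary and let $X,Y$ be locally conical. Then $\mathrm{Fact}^c(-)$ is a sheaf of symmetric monoidal ∞-categories. Topological chiral homology and $\pi$ give equivalences
$$\mathrm{Alg}^c_{\mathrm{Disk}(X\times Y)}(\mathcal C)\simeq\mathrm{Fact}^c(X\times Y)\simeq\mathrm{Fact}^c(X,Y).$$

**Theorem E (sharpness).**

1. For spaces, or for chain complexes over any field, $\pi:\mathrm{Fact}(\mathbb R^2)\to\mathrm{Fact}(\mathbb R,\mathbb R)$ is not essentially surjective.
2. There is a $\mathcal C$ for which $\mathrm{Fact}(\mathbb R\sqcup\mathbb R)\to\mathrm{Fact}(\mathbb R)\times\mathrm{Fact}(\mathbb R)$ is not essentially surjective.

The theorem of [GTZ] is the case $X=M$, $Y=\mathbb R^d$ of Theorem D.

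Three methods are borrowed. The outline of the gluing argument follows [KSW]. The use of wreath products comes from Lurie's proof of Dunn additivity. Lemma 3.1 adapts the homotopy invariance arguments of [HA, Appendix A].

## 2. Hypercompleteness

Let $R(X)$ be the set of finite subsets of $X$, including $\emptyset$, with the topology whose basic open sets are the $R(U)$. Note that $R(X\sqcup Y)=R(X)\times R(Y)$.

Sheaves on a space are the same as sheaves on a basis closed under binary intersections [Ho, Lemma C.3]. Hence Weiss sheaves on $X$ are sheaves on $R(X)$. The same result gives:

**(Basis)** Suppose $\mathcal B\subset\mathrm{Open}(X)$ is closed under binary intersections and contains a neighbourhood basis of every finite set. Then a functor $\mathcal B\to\mathcal C$ satisfying descent for Weiss sieves in $\mathcal B$ extends to a Weiss cosheaf.

We use two facts about a compact metrizable space.

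* Sheaves of spaces correspond to presheaves on closed subsets which send $\emptyset$ to a point, satisfy Mayer–Vietoris, and turn directed intersections into colimits. The values at points are the stalks [HTT, 7.3.4.9–10].
* If the covering dimension is finite, equivalences of sheaves are detected on stalks [HTT, 7.2.3.6, 7.2.1.12].

**Proof of Theorem A.** Let $\Phi$ be a sheaf on $R=R(X)$ with contractible stalks. The main point is to find a global section.

*Step 1: evaluation on compact families.* Let $Q$ be the space of compact subsets of $X$ with the Hausdorff metric topology, $\emptyset$ being isolated. Put $Q(A)=\{K\in Q:K\subset A\}$. Call a subset of $Q$ *upper open* if it is a union of sets $Q(U)$ with $U$ open. Let $\mathfrak K$ be the collection of compact subsets of $Q$ that are downward closed under inclusion. It has the following properties.

(a) If an upper open set contains a directed intersection of members of $\mathfrak K$, it contains one of them. This follows from compactness.

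(b) If $\mathcal K\in\mathfrak K$ lies in an upper open $O$, then $\mathcal K\subset O'\subset\mathcal N\subset O$ for some upper open $O'$ and some $\mathcal N\in\mathfrak K$. Indeed, cover $\mathcal K$ by finitely many $Q(\operatorname{int}L)$ with $L$ compact and $Q(L)\subset O$.

(c) Each $\mathcal K\in\mathfrak K$ is the intersection of its upper open neighbourhoods. If $K\notin\mathcal K$, use $\bigcup_{x\in K}Q(X\setminus x)$.

Define $\Phi[\mathcal K]=\operatorname{colim}_{O\supset\mathcal K}\Phi(O\cap R)$, over upper open $O$. By (a), this turns directed intersections into colimits. By (a)–(c), intersections of neighbourhoods of $\mathcal K$ and $\mathcal K'$ are cofinal among neighbourhoods of $\mathcal K\cap\mathcal K'$. Filtered colimits commute with pullbacks, so
$$\Phi[\mathcal K\cup\mathcal K']\simeq\Phi[\mathcal K]\times_{\Phi[\mathcal K\cap\mathcal K']}\Phi[\mathcal K'].\tag{1}$$
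For finite $S$, the space $\Phi[Q(S)]$ is the stalk at $S$.

*Step 2: if all members of $\mathcal K\in\mathfrak K$ have at most $n$ points, then $\Phi[\mathcal K]\simeq *$.* We use induction, starting from the empty family at $n=-1$. Let $\mathcal K'\in\mathfrak K$ consist of the members of $\mathcal K$ with fewer than $n$ points.

For closed $A\subset\mathcal K$ we have $A\cup\mathcal K'\in\mathfrak K$. By Step 1 and induction, $A\mapsto\Phi[A\cup\mathcal K']$ defines a sheaf on the compact metric space $\mathcal K$. Its stalk at $S$ is $\Phi[Q(S)\cup\mathcal K']$, which is contractible by (1) and induction.

The space $\mathcal K$ is covered by countably many copies of products of at most $n$ disjoint compact subsets of the compact set $\bigcup\mathcal K$. It is therefore finite-dimensional, by the product and countable sum theorems of dimension theory. So the sheaf is terminal and $\Phi[\mathcal K]\simeq *$.

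*Step 3: a global section.* Choose a compact exhaustion $(L_n)$ of $X$. Let $\mathcal A_n\in\mathfrak K$ be the family of subsets of $L_n$ with at most $n$ points.

Start with $\mathcal N_0=\emptyset$, and suppose $s_{n-1}\in\pi_0\Phi[\mathcal N_{n-1}]$ is given. By (1) and Step 2, it extends to $\mathcal N_{n-1}\cup\mathcal A_n$, and hence to an upper open neighbourhood of that set. By (b) we obtain
$$\mathcal N_{n-1}\cup\mathcal A_n\subset O_n\subset\mathcal N_n,$$
with $O_n$ upper open and $\mathcal N_n\in\mathfrak K$, and an extension $s_n\in\pi_0\Phi[\mathcal N_n]$.

The sets $O_n\cap R$ increase and cover $R$. Thus $\Phi(R)=\lim_n\Phi(O_n\cap R)$. This is nonempty, because the $s_n$ give a compatible sequence of components.

*Step 4.* Apply Step 3 on an open $U\subset X$ to the sheaf of nullhomotopies of a map $S^k\to\Phi(R(U))$. This sheaf also has contractible stalks. It follows that $\Phi(R(U))$ is contractible. Applying this to the fibres of a stalkwise equivalence shows that it is an equivalence on every $R(U)$. ∎

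**Corollary 2.1.** Let $F$ be a Weiss cosheaf with values in any ∞-category, and let $\chi:\mathcal J\to\mathrm{Open}(U)$ be a small diagram. Suppose that for each finite $S\subset U$ the full subcategory $\mathcal J_S=\{j:S\subset\chi(j)\}$ is weakly contractible. Then $\operatorname{colim}F\chi\simeq F(U)$.

*Proof.* Write $h_U$ for the sheaf represented by $R(U)$. The map $\operatorname{colim}h_{\chi(j)}\to h_U$ has stalk $|\mathcal J_S|\to *$ at $S\subset U$, so it is an equivalence. Map it into the sheaves $\mathrm{Map}(F(-),c)$. ∎

Usually $\mathcal J_S$ will be a nonempty downward directed poset. For example, apply the corollary to $U'\sqcup V'\mapsto U'\times V'$ on a Weiss sieve. This shows that $\pi A$ is jointly Weiss for every $A\in\mathrm{Fact}(X\times Y)$. A jointly Weiss functor is in particular a Weiss cosheaf in each variable.

## 3. Constructibility

In this section $Y$ is locally conical. An *isotopy* of an open set $V$ is a continuous family of stratum-preserving open embeddings $h_t:V\to V$, for $t\in[0,1]$, with $h_0=\mathrm{id}$.

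In a chart, place a chosen core point at the origin and put $\rho(v,[s,l])=|v|+s$. Using the scaling of the cone,
$$h_t(z)=\frac{z}{1+t\rho(z)/r}$$
is an isotopy, and $h_1$ has image $\{\rho<r\}$. So a multichart $D$ with centre set $S$ has *shrinkings* $D_r=h_1(D)$. They are multicharts and form a neighbourhood basis of $S$.

A functor that inverts all shrinkings is constructible. Indeed, if $D\subset D'$ have a common centre set, apply two-out-of-six to $D_r\subset D'_{r'}\subset D\subset D'$.

Call a functor *weakly constructible* if each finite set is a centre set of some multichart $D$ with this property: every centre set of $D$ has arbitrarily small neighbourhoods $D'$ for which $D'\subset D$ is inverted. Constructible functors are weakly constructible.

**Lemma 3.1.** Let $\Phi$ be a presheaf of spaces on $\mathrm{Open}(X)\times\mathrm{Open}(Y)$ such that $V\mapsto\Phi(-,V)$ is weakly constructible. Let $\Phi^+$ be its Weiss sheafification on $X\sqcup Y$. Then $\Phi^+(U,V)\to\Phi^+(U,h_1V)$ is an equivalence for every isotopy $h$ of $V$.

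*Proof.* Put $T=R(U)\times R(V)$. Define a continuous map $H:T\times[0,1]\to T$ by $H(S,S',t)=(S,h_tS')$.

We claim that $H^*\Phi^+$ is locally constant on each segment $\{(S,S')\}\times[0,1]$. Given $t_0$, choose $D$ for the set $h_{t_0}S'$ as in the definition. For $t$ near $t_0$, the set $h_tS'$ is still a centre set of $D$. The space $\operatorname{colim}_{U'\supset S}\Phi(U',D)$ therefore maps by an equivalence to the stalk at each such $t$. Intervals are hypercomplete, so the claim follows.

The projection $q:T\times[0,1]\to T$ satisfies proper base change [HTT, 7.3.1.11, 7.3.4.11]. So the restriction $q_*H^*\Phi^+\to H_t^*\Phi^+$ is a stalkwise equivalence for every $t$. By Theorem A it is an equivalence.

Since $H_t$ is an open embedding, the composite
$$\Phi^+(T)\to\Gamma(T\times[0,1],H^*\Phi^+)\xrightarrow{\ \simeq\ }\Gamma(T,H_t^*\Phi^+)$$
is restriction to $(U,h_tV)$. Taking $t=0$ shows that the first arrow is an equivalence. Now take $t=1$. ∎

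**Corollary 3.2.**

1. A weakly constructible Weiss cosheaf inverts $h_1V\subset V$ for every isotopy, and is constructible.
2. The left Kan extension to $\mathrm{Open}(Y)$ of a constructible $\mathcal C$-valued functor on multicharts is a Weiss cosheaf.
3. If $F:\mathrm{Open}(X)\times\mathrm{Open}(Y)\to\mathcal C$ is a Weiss cosheaf in each variable and constructible in the second, then it is jointly Weiss.

*Proof.* Let $\Phi$ be the presheaf of maps from the given functor into an object $c$. In (1) and (2) take $X=\emptyset$. Then (1) is immediate from the lemma.

In (2) and (3), fix a multichart $D$ with centre set $S'$. Both $\Phi(-,D)$ and $\Phi^+(-,D)$ are Weiss sheaves on $X$, and neither changes when $D$ is shrunk. Their stalks at $S$ are thus both the stalk of $\Phi$ at $(S,S')$. By Theorem A, $\Phi(-,D)\simeq\Phi^+(-,D)$.

In the second variable, both $\Phi$ and $\Phi^+$ are right Kan extended from multicharts, by construction or by Corollary 2.1. Hence $\Phi\simeq\Phi^+$. ∎

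By (1), when smooth charts are available it is enough to test constructibility on them.

## 4. A Künneth theorem

In Sections 4–6 and 8 we treat two cases together.

* **Case (i).** $\mathcal C$ is compactly generated.
* **Case (ii).** $\mathcal C$ is arbitrary, the spaces are locally conical, and all Weiss cosheaves and factorization algebras are required to be constructible. In this case $\mathrm{Fact}$ stands for $\mathrm{Fact}^c$.

**Proposition 4.1.** If $F$ and $G$ are Weiss cosheaves on $X$ and $Y$, then $U\sqcup V\mapsto F(U)\otimes G(V)$ is a Weiss cosheaf on $X\sqcup Y$. Finite pointwise tensor products of Weiss cosheaves are Weiss cosheaves.

*Proof.* In case (ii), the first assertion follows from Corollary 3.2(3).

In case (i), after replacing $X,Y$ by open subsets, it suffices to treat a Weiss sieve $\mathcal S$ on $X\sqcup Y$. Put $\mathcal E=\mathrm{Shv}(R(Y))\otimes\mathcal C$. Compact generation gives
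$$\mathcal E\simeq\mathrm{Fun}^{\rm lex}\big((\mathcal C^\omega)^{op},\mathrm{Shv}(R(Y))\big).$$
The stalk functors $\mathcal E\to\mathcal C$ are postcomposition with the ordinary stalk functors, since those are left exact. By Theorem A they jointly detect equivalences.

Consider the map
$$\theta:\operatorname*{colim}_{(U,V)\in\mathcal S}h_V\otimes F(U)\to h_Y\otimes F(X)$$
in $\mathcal E$. Its stalk at a finite set $T\subset Y$ is $\operatorname{colim}_{\mathcal S_T}F(U)\to F(X)$, where $\mathcal S_T=\{(U,V)\in\mathcal S:T\subset V\}$.

The image $\mathcal S'$ of $\mathcal S_T$ in $\mathrm{Open}(X)$ is a Weiss sieve. The projection $\mathcal S_T\to\mathcal S'$ is cofinal. Indeed, its comma poset under $U$ deformation retracts, by $(U',V)\mapsto(U,V)$, onto the fibre over $U$. That fibre is nonempty and closed under intersections.

So $\theta$ is an equivalence. The cosheaf $G$ defines a colimit-preserving functor $\mathcal E\to\mathcal C$ with $h_V\otimes c\mapsto c\otimes G(V)$. Applying it to $\theta$ proves the first assertion.

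For the second assertion, apply Corollary 2.1 to $U\mapsto U\sqcup U$ on a Weiss sieve. The constant functor $\mathbb 1$ is a Weiss cosheaf because Weiss sieves are weakly contractible. ∎

## 5. An extension principle

Write $p:\mathcal C^\otimes\to\mathrm{Fin}_*$. Let $\mathcal U$ be a downward closed open cover of $X$, and let $\mathcal O_{\mathcal U}\subset\mathcal O_X$ be the full suboperad on it.

The *wreath product* $\mathcal O_{\mathcal U}^\otimes\wr\mathcal O_Y^\otimes$ has objects
$$w=\big(U_i,(V_{ij})_{j\in J_i}\big)_{i\in I}.$$
It lies over $\mathrm{Fin}_*$ through $\langle w\rangle=\bigsqcup_iJ_i$. A morphism consists of a morphism $\alpha:(U_i)\to(U'_{i'})$ in $\mathcal O_{\mathcal U}^\otimes$ and, for each $i$ in the domain of $\alpha$, a morphism $(V_{ij})_j\to(V'_{\alpha(i)j'})_{j'}$ in $\mathcal O_Y^\otimes$. It is inert if all these morphisms are inert.

By [HA, Theorem 2.4.4.3], $\mathrm{Alg}_{\mathcal O_{\mathcal U}}(\mathrm{Alg}_{\mathcal O_Y}(\mathcal C))$ is equivalent to the ∞-category of inert-preserving functors over $\mathrm{Fin}_*$ from the wreath product to $\mathcal C^\otimes$.

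Call $w$ *disjoint* if the $U_i$ are pairwise disjoint and, for each $i$, so are the $V_{ij}$. Call an object of $\mathcal O_Z^\otimes$ disjoint if its members are pairwise disjoint. The latter objects span a full subcategory $\mathrm{Dis}(Z)$.

**Lemma 5.1.** For $\mathcal O_Z^\otimes$, for $\mathrm{Disk}(Z)^\otimes$, and for the wreath product, restriction to disjoint objects is an equivalence on inert-preserving functors to $\mathcal C^\otimes$ over $\mathrm{Fin}_*$.

*Proof.* Fix an object $w$. A map from $w$ to a disjoint object factors canonically through the inert map that discards the unused indices. The intermediate object is again disjoint. Hence the poset $P$ of inert maps from $w$ to disjoint objects is coreflective, and so coinitial, in the category of all maps from $w$ to disjoint objects.

For $e\in\langle w\rangle$, let $P_e\subset P$ consist of the maps retaining $e$. It is a sieve with a terminal object, namely the map retaining only $e$. Therefore
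$$\lim_{a\in P}\mathcal C^{\langle a\rangle}\simeq\prod_e\lim_{P_e}\mathcal C\simeq\mathcal C^{\langle w\rangle}.$$
So an inert-preserving diagram on $P$ extends uniquely to a cone of inert maps with vertex over $\langle w\rangle$. The same computation with multimorphism spaces shows that this cone is a $p$-limit.

Thus an inert-preserving functor on disjoint objects has a $p$-right Kan extension. An extension is of this kind exactly when it preserves inert maps, as one checks on the maps retaining a single index. Apply [HTT, 4.3.2.15]. ∎

Now let $\mu:\mathcal W\to\mathrm{Dis}(Z)$ be a functor from a small category. For $T\in\mathrm{Dis}(Z)$, let $\mathcal I_T$ be the category of pairs $v=(w,\varphi:\mu w\to T)$. Let $|v|$ be the union of the members of $\mu w$ on which $\varphi$ is defined.

For $F:\mathcal W\to\mathcal C^\otimes$ over $\mathrm{Fin}_*$, let $\bar F(v)$ be the tensor product of the corresponding components of $F(w)$. Cocartesian transport makes $\bar F$ a functor.

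**Proposition 5.2.** Assume the following.

> (∗) For every $T$ and every finite $\Sigma\subset\bigcup T$, the full subcategory $\{v\in\mathcal I_T:\Sigma\subset|v|\}$ is weakly contractible.

Then $\mu^*:\mathrm{Fact}(Z)\to\mathrm{Fun}_{\mathrm{Fin}_*}(\mathcal W,\mathcal C^\otimes)$ is fully faithful. Its essential image consists of the $F$ for which there are a Weiss cosheaf $G$ on $Z$ and a natural equivalence $\bar F(v)\simeq G(|v|)$ on $\mathcal I_{(Z)}$.

*Proof.* If $F=\mu^*A$, multiplicativity lets us take $G=A$.

Conversely, let $F$ and $G$ be given, and let $T=(W_k)_{k\in K}$. For $L\subset K$ put $W_L=\bigcup_{k\in L}W_k$. The map $T\to(Z)$ defined exactly on $L$ gives a functor $v\mapsto v_L$ from $\mathcal I_T$ to $\mathcal I_{(Z)}$. We have $\bar F(v_L)=\bigotimes_{k\in L}\bar F(v_k)$.

By (∗), Corollary 2.1 applies to $G$. By Proposition 4.1 it also applies to the external powers of $G$. We obtain
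$$\operatorname*{colim}_{\mathcal I_T}\bar F(v_L)\simeq G(W_L),\tag{2}$$
$$\operatorname*{colim}_{\mathcal I_T}\bigotimes_{k\in L}\bar F(v_k)\simeq\bigotimes_{k\in L}G(W_k).\tag{3}$$

By (3), the diagram $(\bar F(v_k))_k$ in $\mathcal C^K$ has colimit $(G(W_k))_k$, and every cocartesian transport preserves this colimit. It is therefore a $p$-colimit [HTT, 4.3.1.9–10]. Apply [HTT, 4.3.2.12–13] to the mapping cylinder of $\mu$. This gives a $p$-left Kan extension $A:\mathrm{Dis}(Z)\to\mathcal C^\otimes$ with
$$A(T)=(G(W_k))_k,\qquad \mathrm{Map}(A,A')\simeq\mathrm{Map}(F,\mu^*A').$$

Consider a morphism $T\to(W'_l)_l$, and let $L$ be the preimage of $l$. By (2) and (3), the $l$-th component of its image under $A$ is identified with $G(W_L)\to G(W'_l)$. Hence $A$ preserves inert maps, is multiplicative, and has underlying functor $G$. By Lemma 5.1 it is a factorization algebra.

The unit $F(w)\to A(\mu w)$ is the colimit insertion at $(w,\mathrm{id})$. Under (2) its components are identities, so it is an equivalence.

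Thus $\mu^*$, viewed as a functor to the stated subcategory, has a left adjoint with invertible unit. It is conservative by (2), applied to $F=\mu^*A$. So it is an equivalence. ∎

## 6. Gluing and additivity

Let $\mathrm{Fact}^j(\mathcal U,Y)\subset\mathrm{Alg}_{\mathcal O_{\mathcal U}}(\mathrm{Alg}_{\mathcal O_Y}(\mathcal C))$ consist of the objects whose restriction to each $U\in\mathcal U$ is a jointly Weiss object of $\mathrm{Fact}(U,Y)$.

**Theorem 6.1.** In both cases, restriction $\mathrm{Fact}(X\times Y)\to\mathrm{Fact}^j(\mathcal U,Y)$ is an equivalence.

*Proof.* We saw after Corollary 2.1 that restrictions are jointly Weiss. In case (ii) they are constructible in each variable: apply Corollary 3.2(1) to the product of an identity map and a shrinking isotopy.

Put $Z=X\times Y$. Let $\mathcal W$ be the category of disjoint objects of the wreath product. Put $\mu w=(U_i\times V_{ij})_{ij}$ and $|w|=\bigcup U_i\times V_{ij}$. By Lemma 5.1, it suffices to verify (∗) and to construct the cosheaf $G$ of Proposition 5.2 for each $F\in\mathrm{Fact}^j(\mathcal U,Y)$.

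*Step 1: condition (∗).* A *neighbourhood system* of a finite set $\Sigma\subset Z$ is an object
$$\nu=\big(U_x,(V_{xy})_{(x,y)\in\Sigma}\big)_{x\in\mathrm{pr}_X\Sigma}$$
of $\mathcal W$ with $x\in U_x$ and $y\in V_{xy}$. These form a downward directed poset, and the sets $|\nu|$ form a neighbourhood basis of $\Sigma$.

All sufficiently small $\nu$ define objects of the category in (∗). For each object $v$ of that category there is at most one map $\nu\to v$, and there is one when $\nu$ is small. The terminal presheaf is thus a filtered colimit of representables, so the category is weakly contractible.

*Step 2: $\bar F$ depends only on $|w|$.* Let $\mathcal W^a\subset\mathcal W$ be the subcategory of morphisms that are everywhere defined on $\langle w\rangle$. On it we have the functor
$$\bar F(w)=\bigotimes_{i,j}F(U_i,V_{ij}).$$
Discarding the pairs $(i,j)$ on which $\varphi$ is undefined gives a functor $\mathcal I_{(Z)}\to\mathcal W^a$, compatible with $\bar F$ and $|\cdot|$. So we may work on $\mathcal W^a$.

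Call $w$ *reduced* if all $U_i$, $J_i$ and $V_{ij}$ are nonempty. The reduced objects form a preorder $\mathcal P\subset\mathcal W^a$. Deleting the empty rectangles, and then the indices $i$ with empty $J_i$, gives a coreflection $w^+\to w$ onto $\mathcal P$. The functor $\bar F$ inverts this map, because $\mathbb 1\simeq F(U,V)$ when $U$ or $V$ is empty.

The preorder $\mathcal P$ has meets. Namely, $w\wedge w'$ is the reduction of
$$\big(U_i\cap U'_{i'},(V_{ij}\cap V'_{i'j'})_{j,j'}\big)_{i,i'},$$
and $|w\wedge w'|=|w|\cap|w'|$. So $\mathcal B=\{|w|\}$ satisfies the hypotheses of (Basis).

Suppose $w\le w'$ in $\mathcal P$ and $|w|=|w'|$. Then each $U'_{i'}$ is the disjoint union of the $U_i$ mapping to it. For each such $i$, each $V'_{i'j'}$ is the disjoint union of the $V_{ij}$ mapping to it. Factor the map as
$$w\to\big(U_i,(V'_{\alpha(i)j'})_{j'}\big)_i\to w'.$$
Multiplicativity in $Y$ shows that $\bar F$ inverts the first arrow. Multiplicativity in $X$ shows that it inverts the second.

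For $W\in\mathcal B$ define $G(W)=\lim_{w\in\mathcal P,\,W\subset|w|}\bar F(w)$. Taking meets shows that the $w$ with $|w|=W$ form a downward directed, coinitial subset. On this subset $\bar F$ inverts all maps. We get equivalences
$$G(|w|)\to\bar F(w^+)\to\bar F(w),$$
natural in $w\in\mathcal W^a$.

*Step 3: $G$ satisfies descent.* Let $\mathcal S\subset\mathcal B$ be a Weiss sieve on $W\in\mathcal B$. Write $W=\bigsqcup_iU_i\times V_i$ with the $U_i\in\mathcal U$ pairwise disjoint.

Let $\mathcal T$ be the poset of tuples $t=(U_i^t,V_i^t)_i$ of open subsets of the $U_i$ and $V_i$ such that $|t|=\bigcup U_i^t\times V_i^t$ belongs to $\mathcal S$. This is a Weiss sieve on $\bigsqcup_i(U_i\sqcup V_i)$. Indeed, for finite $S_i\subset U_i$ and $S'_i\subset V_i$, the finite set $\bigcup S_i\times S_i'$ lies in a member of $\mathcal S$. So does a neighbourhood of the required form.

Any $W'\in\mathcal B$ contained in $W$ can be written as $\bigsqcup_aU'_a\times V'_a$, with the $U_a'$ pairwise disjoint, $U'_a\subset U_{i(a)}$ and $V'_a\subset V_{i(a)}$. Naturally in $t$,
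$$G(W'\cap|t|)\simeq\bigotimes_aF\big(U'_a\cap U^t_{i(a)},\,V'_a\cap V^t_{i(a)}\big).$$
Since $F$ is jointly Weiss, Proposition 4.1 and Corollary 2.1 give $\operatorname{colim}_{\mathcal T}G(W'\cap|t|)\simeq G(W')$. Therefore
$$\operatorname*{colim}_{W'\in\mathcal S}G(W')\simeq\operatorname*{colim}_{t\in\mathcal T}\operatorname*{colim}_{W'\in\mathcal S}G(W'\cap|t|)\simeq\operatorname*{colim}_{t\in\mathcal T}G(|t|)\simeq G(W).$$
The middle equivalence holds because $-\cap|t|:\mathcal S\to\mathcal B_{/|t|}$ is right adjoint to the inclusion, and hence cofinal. By (Basis), $G$ extends to a Weiss cosheaf on $Z$.

*Step 4: in case (ii), $G$ is constructible.* Given $\Sigma$, choose a neighbourhood system $\nu$ made of charts, with each marked point in the core. Then $|\nu|$ is a multichart with centre set $\Sigma$.

Let $\nu'$ be a small system of the same kind for any centre set of $|\nu|$. The map $\nu'\to\nu$ is bijective on rectangles, and $\bar F(\nu')\to\bar F(\nu)$ is a tensor product of equivalences. So $G$ is weakly constructible, and Corollary 3.2(1) applies. ∎

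**Proof of Theorem B.** The symmetric monoidal structure comes from Proposition 4.1.

We have $\mathcal O_{\mathcal U}\simeq\operatorname{colim}_{U\in\mathcal U}\mathcal O_U$ as ∞-operads. This is the first step of the gluing argument in [KSW], and it can be checked levelwise on dendroidal nerves. A labelled tree with root colour $U_0$ lies in $\mathcal O_U$ exactly when $U_0\subset U$, and the poset of such $U$ has an initial object.

The conditions defining $\mathrm{Fact}^j$ are imposed on each $U\in\mathcal U$ separately. Apply Theorem 6.1 with $Y$ a point, first to $X$ and then to each $U$:
$$\mathrm{Fact}(X)\simeq\mathrm{Fact}^j(\mathcal U,\mathrm{pt})\simeq\lim_{U\in\mathcal U}\mathrm{Fact}^j(\mathrm{Open}(U),\mathrm{pt})\simeq\lim_{U\in\mathcal U}\mathrm{Fact}(U).$$
The same holds for every open subset of $X$. The restriction functors are symmetric monoidal. ∎

**Proof of Theorem C.** Take $\mathcal U=\mathrm{Open}(X)$ in Theorem 6.1, and use Corollary 3.2(3).

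For the last assertion, Theorem D and [HA, 5.4.5.9] identify $\mathrm{Fact}^c(\mathbb R^d)$ with $E_d$-algebras. It suffices to test descent on the underlying object $F(-,\mathbb R^d)$. Indeed, each $F(-,V)$ is a colimit of its tensor powers, and Proposition 4.1 applies to these. ∎

**Proof of Theorem D.** The proof of Theorem B applies in case (ii). Additivity is Theorem 6.1, since joint descent is automatic by Corollary 3.2(3).

For the remaining equivalence, put $Z=X\times Y$. Apply Lemma 5.1 and Proposition 5.2 to the category $\mathcal W$ of disjoint families of charts in $Z$. Condition (∗) follows as in Step 1, using one small chart around each point of $\Sigma$.

The active subcategory of $\mathcal W$ is equivalent to the poset of multicharts. For a constructible $\mathrm{Disk}(Z)$-algebra $F$, Corollary 3.2(2) supplies the required cosheaf
$$G(U)=\operatorname*{colim}_{B_1\sqcup\dots\sqcup B_n\subset U}F(B_1)\otimes\dots\otimes F(B_n).$$
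This is the topological chiral homology $\int_UF$. ∎

## 7. Counterexamples

**Proof of Theorem E(1).** For $n\ge1$ let
$$H_n=\{(x,y):x,y\ge0,\ x+y=1/n\}.$$
These are disjoint segments converging to the origin. For open $W\subset\mathbb R^2$, let $M_n(W)$ be the free commutative monoid on $\pi_0(H_n\cap W)$. Define
$$M(W)=\begin{cases}\prod_nM_n(W)&\text{if }(0,0)\in W,\\[2pt] \bigoplus_nM_n(W)&\text{otherwise.}\end{cases}$$

This is a functor to commutative monoids, hence an $\mathcal O_{\mathbb R^2}$-algebra in discrete spaces. It is multiplicative, because an open set disjoint from a neighbourhood of the origin meets only finitely many $H_n$. Put $F(U,V)=M(U\times V)$.

*$F$ is a Weiss cosheaf in each variable.* By symmetry we may fix $V$. Decompose $M=\bigsqcup_dM^d$ according to the sequence of degrees $d=(d_n)$. It suffices to treat each $d$.

Symmetric powers of intervals are contractible. So the degree $e$ part of $M_n(W)$ is naturally the homotopy type of the symmetric power $\mathrm{SP}^e(H_n\cap W)$. Put
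$$E_m(U)=\prod_{n\le m}\mathrm{SP}^{d_n}\big(H_n\cap(U\times V)\big).$$
Let $E'_m(U)$ be $E_m(U)$ if $0\in U$, and empty otherwise.

Both are open subspaces of $E_m(\mathbb R)$. In each case, a point belongs to the subspace exactly when $U$ contains a certain finite set determined by that point. So, within a Weiss sieve, the $U$ for which the subspace contains a given point form a downward directed poset. By Lurie's Seifert–van Kampen theorem [HA, A.3.1], $E_m$ and $E_m'$ are Weiss cosheaves of spaces.

If $d$ has finite support, then $M^d(-\times V)\simeq E_m$ for large $m$. If $d$ has infinite support and $0\notin V$, then $M^d(-\times V)$ is empty.

Finally, let $d$ have infinite support and let $0\in V$. For large $m$, adding $d_{m+1}$ copies of the point $(0,\frac1{m+1})$ defines a natural map $E'_m\to E'_{m+1}$. For fixed $U\ni0$, almost all $H_n$ lie in $U\times V$, and the corresponding factors of $M^d(U\times V)$ are single points. Hence
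$$M^d(-\times V)\simeq\operatorname*{colim}_mE'_m,$$
which is a Weiss cosheaf. Thus $F\in\mathrm{Fact}(\mathbb R,\mathbb R)$.

*$F$ is not jointly Weiss.* Let $\mathcal S$ consist of the pairs $(U,V)$ such that $U\times V$ is disjoint from some $H_n$. For finite $S,S'\subset\mathbb R$, the finite set $S\times S'$ misses some $H_n$, and so does a product neighbourhood of it. So $\mathcal S$ is a Weiss sieve on $\mathbb R\sqcup\mathbb R$.

Take $d=(1,1,\dots)$. Then $M^d(U\times V)$ is empty for every $(U,V)\in\mathcal S$, whereas $M^d(\mathbb R^2)$ is a point. Descent fails, so $F$ is not in the image of $\pi$.

Taking chains over a field $k$ preserves colimits and tensor products. So $k[F]$ is a counterexample in chain complexes. ∎

**Proof of Theorem E(2).** Let $\mathcal A$ be the active subcategory of $\mathcal O_{\mathbb R}^\otimes$, which is symmetric monoidal under concatenation. Give presheaves of spaces on $\mathcal A\times\mathcal A$ the Day convolution product. The presheaves represented by $((U),())$ and $((),(V))$ define two $\mathcal O_{\mathbb R}$-algebras, $A(U)$ and $B(V)$.

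Take the multiplicativity maps and the Weiss descent maps of $A$ and $B$, and tensor them with all representables. Let $\mathcal C$ be the localization at this set of maps. It is presentably symmetric monoidal [HA, 2.2.1.9], and $A$ and $B$ become factorization algebras in it.

Extend the functor
$$\Lambda\big((U_i),(V_j)\big)=\prod_{i,j}M(U_i\times V_j)$$
to presheaves by colimits. It inverts the multiplicativity maps in our set, because $M$ is multiplicative. It inverts the descent maps, because $F$ is a Weiss cosheaf in each variable and finite products of Weiss cosheaves of spaces are Weiss cosheaves (Proposition 4.1).

So $\Lambda$ induces a colimit-preserving functor from $\mathcal C$ to spaces, and
$$\Lambda\big(A(U)\otimes B(V)\big)\simeq F(U,V).$$
A factorization algebra on $\mathbb R\sqcup\mathbb R$ restricting to $(A,B)$ would have underlying functor $U\sqcup V\mapsto A(U)\otimes B(V)$. Then $F$ would be jointly Weiss, a contradiction. ∎

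## 8. Descent tested in the category of factorization algebras

One may instead define factorization algebras on $X$ with values in $\mathrm{Fact}(Y)$ using colimits in $\mathrm{Fact}(Y)$. The next proposition shows that Theorems D and E(1) also hold under that convention.

**Proposition 8.1.** In both cases, each $F\in\mathrm{Fact}(X,Y)$ is a Weiss cosheaf with values in $\mathrm{Fact}(Y)$. In case (ii), conversely, every constructible factorization algebra on $X$ with values in $\mathrm{Fact}^c(Y)$ belongs to $\mathrm{Fact}^c(X,Y)$.

*Proof.* Let $\chi$ be a diagram as in Corollary 2.1. Suppose each $F(\chi(-),V)$ is the restriction of a Weiss cosheaf $G_V$. By Proposition 4.1, the colimit over $\chi$ commutes with finite tensor products of these functors. The objectwise colimit is then a $p$-colimit at each object of $\mathcal O_Y^\otimes$. Hence it is the colimit in $\mathrm{Alg}_{\mathcal O_Y}(\mathcal C)$ [HA, 3.2.2.9]. Taking $\chi$ to be a Weiss sieve proves the first assertion.

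For the converse, let $\chi$ be the poset of multicharts in $U$. Let $G_V$ be the left Kan extension of $F(-,V)$ from multicharts, which is a Weiss cosheaf by Corollary 3.2(2). The objectwise colimit $V\mapsto G_V(U)$ is multiplicative, constructible and a Weiss cosheaf. It is therefore the colimit in $\mathrm{Fact}^c(Y)$, which is $F(U,-)$ by Corollary 2.1. So $F(-,V)\simeq G_V$. ∎
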